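\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\def\E{\mathbb E}
\def\P{\mathbb P}
\def\D{\mathcal D}
\def\W{\overline W}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\begin{frontmatter}
\title{\bf The Exact Rate of Nonlocal Means\\ for Images with Sharp Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to constants, the worst-case mean square risk of optimally tuned nonlocal means on $n\times n$ Horizon images. It is $n^{-1}\log^{-1/2}n$ for edge contours of any H\"older smoothness $\alpha>1$, and $n^{-1}\log^{1/4}n$ for Lipschitz contours. One tuning attains both rates, and the lower bounds hold for the algorithm itself, with any patch size and any threshold. Maleki, Narayan and Baraniuk had proved an upper bound of order $n^{-1}\log^{1/2+\epsilon}n$, and a lower bound of order $n^{-1}$ for a semi-oracle variant with restricted parameters. For smooth edges nonlocal means thus passes below $n^{-1}$. The gain comes from setting the threshold below the expected distance between two noisy copies of the same patch.
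\end{abstract}
\end{frontmatter}

\section{Introduction}

\subsection{Image denoising}

The nonlocal means (NLM) algorithm \cite{BCM} estimates a pixel by averaging the pixels whose surrounding patches resemble its own. Maleki, Narayan and Baraniuk \cite{MNB} asked how well it recovers a sharp edge, and found the power of $n$ in its risk under restrictions on the parameters. We remove the restrictions and find the logarithmic factor. This factor decides whether NLM improves on wavelet thresholding for smooth edges, and whether it is minimax for Lipschitz edges.

\subsection{The minimax framework}

For $p=(i,j)$, let $x_p$ be the average of a function $f$ over $[\frac in,\frac{i+1}n)\times[\frac jn,\frac{j+1}n)$. The data are $y_p=x_p+z_p$, where the $z_p$ are iid $N(0,\sigma^2)$ and $\sigma>0$ is fixed. With $S=\{0,\dots,n-1\}^2$, the risk of an estimator $\hat f$ is
\[
R_n(f,\hat f)=\frac1{n^2}\sum_{p\in S}\E(\hat f_p-x_p)^2 .
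\]
We study its supremum over a class of images as $n\to\infty$. The notation $a_n\asymp b_n$ means that $a_n=O(b_n)$ and $a_n=\Omega(b_n)$.

\subsection{Horizon edge model}

Let $\alpha\ge1$, $C_*>0$ and $k=\lceil\alpha\rceil-1$. The class $H^\alpha(C_*)$ consists of the images $f(t_1,t_2)=\mathbf 1_{\{t_2<h(t_1)\}}$ whose contour $h:\mathbb R\to\mathbb R$ is $1$-Lipschitz and satisfies $|h^{(k)}(t)-h^{(k)}(t')|\le C_*|t-t'|^{\alpha-k}$. The minimax risk for this model is of order $n^{-2\alpha/(\alpha+1)}$ \cite{KT}. Wavelet thresholding has risk $\Omega(n^{-1})$; see \cite{Don} and the discussion in \cite{MNB}.

\subsection{Earlier risk bounds}

The upper bound for NLM in \cite{MNB} is $O(n^{-1}\log^{1/2+\epsilon}n)$. The lower bound there is $\Omega(n^{-1})$. It concerns a variant that is given the noise-free reference patch, and it requires four assumptions on the parameters. One of them places the threshold above the expected distance between identical patches, and another limits the patch radius to $O(n^{0.3})$.

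Arias-Castro, Salmon and Willett \cite{ASW} treat NLM with a search window and local polynomial fitting on cartoon images. In two dimensions and at a fixed noise level, the edge term in their upper bound is $n^{-1}\log^{1/2}n$. We know of no better bound for NLM. Nearly minimax rates are available for a different algorithm, which uses oriented patches \cite{ANLM}.

\section{Nonlocal means denoising}

We use the algorithm of \cite{MNB}. For an integer $1\le\delta\le n$, let $B=\{-\delta,\dots,\delta\}^2\setminus\{0\}$ and $N=|B|=4\delta(\delta+1)$. Write $Y_p=(y_{p+u})_{u\in B}$, and define $X_p$ and $Z_p$ from $x$ and $z$ in the same way. For $t>-2\sigma^2$, put $r=N(2\sigma^2+t)$ and
\[
w_{pq}=\mathbf 1_{\{\|Y_p-Y_q\|^2\le r\}},\qquad W_p=\sum_{q\in S}w_{pq},\qquad
\hat f_p=\frac1{W_p}\sum_{q\in S}w_{pq}y_q .
\]
We call $q$ \emph{accepted} when $w_{pq}=1$; the pixel $p$ itself always is. We write $\hat f^{\delta,t}$ to display the parameters.

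The analysis of NLM in \cite{MNB} treats all patches as complete. We make this convention explicit: $f$ is defined on the whole plane, and $y$ is also observed on a margin of width $\delta$ around $S$. The margin serves only to complete the patches.

\section{Main Results}

\begin{thm}\label{thm:up}
There is a constant $K=K(\sigma)$ such that, with $\delta=\lceil K\sqrt{\log n}\rceil$ and $t=-\sigma^2/(20K)$,
\[
\sup_{f\in H^\alpha(C_*)}R_n(f,\hat f^{\delta,t})=
\begin{cases}O(n^{-1}\log^{-1/2}n),&\alpha>1,\\ O(n^{-1}\log^{1/4}n),&\alpha=1.\end{cases}
\]
\end{thm}

The tuning depends on neither $\alpha$ nor $C_*$. Since $t<0$, there is no conflict with the lower bound of \cite{MNB}. No other tuning gives a better rate.

\begin{thm}\label{thm:low}
For all $\sigma,C_*>0$,
\[
\inf_{1\le\delta\le n,\ t>-2\sigma^2}\ \sup_{f\in H^\alpha(C_*)}R_n(f,\hat f^{\delta,t})=
\begin{cases}\Omega(n^{-1}\log^{-1/2}n),&\alpha>1,\\ \Omega(n^{-1}\log^{1/4}n),&\alpha=1.\end{cases}
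\]
This remains true if the supremum is restricted to contours with $1/4\le h\le3/4$ on $[0,1]$.
\end{thm}

\begin{cor}
The worst-case risk of optimally tuned NLM is $\asymp n^{-1}\log^{-1/2}n$ for $\alpha>1$, and $\asymp n^{-1}\log^{1/4}n$ for $\alpha=1$. In particular, NLM misses the minimax rate for every $\alpha\ge1$.
\end{cor}

Here is the intuition. Displacing an edge by a fraction $\eta$ of a pixel adds about $\delta\eta^2$ to the squared patch distance, whose standard deviation is of order $\delta$. If the threshold lies $s$ standard deviations below the mean, the displacement multiplies the chance of acceptance by about $e^{-cs\eta^2}$. So NLM locates the edge with squared error $1/s$. The image contains enough patches to afford $s\asymp\sqrt{\log n}$, and no more. A Lipschitz contour can also hide a bump of height $\sqrt\delta$ in the middle of a patch at a cost of only $\delta$. Since $\delta$ must be at least of order $\sqrt{\log n}$, this gives the factor $\log^{1/4}n$.

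\section{Proofs of the Main Theorems}

Throughout, $L=\log n$ and $n$ is large. The letters $c,C$ denote positive constants that may change from line to line and do not depend on $n$ or the image. In the lower bounds they do not depend on $\delta$ or $t$ either. ``With high probability'' (whp) means with probability $1-o(1)$. We set
\[
\tau=t\sqrt N/\sigma^2,\qquad \Delta_{pq}=\|X_p-X_q\| .
\]
A pixel $q$ is \emph{near} $p$ if $\|p-q\|_\infty\le2\delta$, and \emph{far} otherwise. It is \emph{flat} if $X_q$ is identically $0$ or identically $1$. At most $Cn\delta$ pixels of $S$ are not flat.

\subsection{Preliminaries}

Let $F(\mu)=\P(\|v+Z\|^2\le r)$, where $Z\sim N(0,\sigma^2I_N)$ and $\|v\|^2=\mu$. Put
\[
\lambda(\mu)=-\frac{F'(\mu)}{F(\mu)},\quad
\varphi(\mu)=\Big(1-\frac r{\sigma^2N+\mu}\Big)_+,\quad
s(\mu)=\frac{\sigma^2N+\mu-r}{\sigma^2\sqrt N}.
\]
The log-concavity in the next lemma is known \cite{FR}, and the Poisson representation in its proof is due to Johnson \cite{Joh}.

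\begin{lem}\label{lem:F}
\begin{enumerate}
\item[(a)] $\lambda$ is nondecreasing, and $\varphi/2\le2\sigma^2\lambda\le\min\{1,\varphi+3/\sqrt N\}$.
\item[(b)] If $N$ is large and $r\ge\sigma^2N$, then
$F(\mu)\ge\frac13\exp\big(-\frac{\sigma^2N}{4r}s(\mu)_+^2-\frac32s(\mu)_+\big)$.
\item[(c)] If $\mu\ge cN$ and $F(\mu)\ge n^{-10}$, then $\lambda(\mu+\sigma^2\sqrt N)\le C\sqrt{L/N}$.
\item[(d)] $F(\sqrt{\mu\mu'})^2\le F(\mu)F(\mu')\exp\big((\sqrt\mu-\sqrt{\mu'})^2/(2\sigma^2)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k=N/2$, an integer, and let $\Pi,\Pi'$ be independent Poisson variables with means $a=r/(2\sigma^2)$ and $b=\mu/(2\sigma^2)$. The Poisson mixture form of the noncentral $\chi^2$ law gives $F(\mu)=\P(\Pi-\Pi'\ge k)$. The sequence $\pi_j=\P(\Pi-\Pi'=j)$ is log-concave, so $\rho_j=\pi_{j+1}/\pi_j$ is nonincreasing. Hence
\[
H_j:=\frac{\pi_j}{\sum_{i\ge j}\pi_i}=\frac1{1+\rho_j+\rho_j\rho_{j+1}+\cdots}
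\]
is nondecreasing in $j$. From $\partial_b\pi_j=\pi_{j+1}-\pi_j$ we get $2\sigma^2\lambda=H_k\le1$ and $\partial_bH_k=(1-H_k)(H_{k+1}-H_k)\ge0$.

The identity $j\pi_j=a\pi_{j-1}-b\pi_{j+1}$ and the monotonicity of $\rho_j$ yield
\[
\rho_j(j+b\rho_j)\le a\le\rho_j(j+1+b\rho_j)\qquad(j\ge k).
\]
If $\varphi>0$, that is, $a<k+b$, the first inequality gives $\rho_k^2\le a/(k+b)=1-\varphi$. Thus $H_k\ge1-\rho_k\ge\varphi/2$. With $J=\lfloor\sqrt N\rfloor$, the second gives $\rho_j\ge\rho:=\min\{1,a/(k+J+b)\}$ for $k\le j<k+J$. Thus
\[
H_k\le\frac1{1+\rho+\dots+\rho^J}\le1-\rho+\frac1{J+1}\le\varphi+\frac3{\sqrt N}.
\]
This proves (a).

For (b), the Berry--Esseen theorem gives $F\ge1/3$ at $r-\sigma^2N$, where $s=0$. Integrate the upper bound in (a) from there, using $\varphi\le\sigma^2\sqrt N\,s_+/r$.

For (c), we have $\varphi\ge\varphi(\mu)/2$ on an interval of length $cN\varphi(\mu)$ ending at $\mu$. Integrating the lower bound in (a) gives $cN\varphi(\mu)^2\le10L$. Now apply the upper bound in (a).

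For (d), the Poisson probabilities with mean $\sqrt{bb'}$ are $e^{(\sqrt b-\sqrt{b'})^2/2}$ times the geometric means of those with means $b$ and $b'$. Apply Cauchy--Schwarz to the sum over the values of $\Pi'$.
\end{proof}

By (a), for all $\mu,\mu'\ge0$,
\begin{equation}\label{eq:tan}
F(\mu')\le F(\mu)e^{-\lambda(\mu)(\mu'-\mu)}\le F(\mu)e^{(\mu-\mu')_+/(2\sigma^2)} .
\end{equation}
Define
\[
F_{pq}=F(\|Y_p-X_q\|^2),\qquad \W_p=\sum_{q\in S}F_{pq},\qquad G_p=\frac1{\W_p}\sum_{q\in S}F_{pq}x_q .
\]
For far $q$ we have $F_{pq}=\E(w_{pq}\mid Y_p)$. The \emph{mass} of a set of pixels is the sum of $F_{pq}$ over that set. The variable $\D_{pq}=\|Y_p-X_q\|^2-\|Z_p\|^2$ is $N(\Delta_{pq}^2,4\sigma^2\Delta_{pq}^2)$, so $\E e^{-\D_{pq}/(2\sigma^2)}=1$. By \eqref{eq:tan},
\begin{equation}\label{eq:two}
\E\big(F_{pq};\ \|Z_p\|^2\ge\mu\big)\le2F(\mu).
\end{equation}

For a standard Gaussian vector $\xi$ and a symmetric matrix $A$, we use the bound
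\begin{equation}\label{eq:chaos}
\P\big(\xi^TA\xi-\operatorname{tr}A>2\|A\|_F\sqrt u+2\|A\|_{\rm op}u\big)\le e^{-u},
\end{equation}
which follows by diagonalization as in \cite[Example 2.12]{BLM}. The covariance of $Z_p-Z_q$ has norm at most $4\sigma^2$, even when the patches overlap. So there is an event $\mathcal E$ of probability at least $1-n^{-20}$ on which all noise variables are at most $C\sqrt L$ in absolute value and, for all $p\ne q$ in $S$,
\[
\big|\|Z_p-Z_q\|^2-2\sigma^2N\big|\le C(\sqrt{NL}+L),\qquad |\ip{X_p-X_q}{Z_p-Z_q}|\le C\Delta_{pq}\sqrt L .
\]
Call $q$ \emph{live} for $p$ if
\[
\Delta_{pq}^2\le2Nt_++C_1(\sqrt{NL}+L),
\]
where $C_1=C_1(\sigma)$ is large. On $\mathcal E$, a pixel that is not live is rejected, even if any one term is deleted from $\|Y_p-Y_q\|^2$. The same estimates, with $Z_q$ replaced by an independent copy, give $\E F_{pq}\le n^{-20}$ for such a pixel.

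\begin{lem}\label{lem:avg}
Suppose that every square of side $4\delta+1$ contains at most $M$ pixels that are live for $p$. Then, for all $w>0$,
\[
\E\big(\min\{1,(\hat f_p-G_p)^2\};\ \W_p\ge w\big)\le CML/w+n^{-5}.
\]
One may always take $M=M_0:=(4\delta+1)^2$.
\end{lem}

\begin{proof}
We may assume $w\ge8M$. Condition on $Y_p$. We may also assume that the pixels that are not live have mass at most $1$, since this fails with probability at most $n^{-18}$. Let $Q$ be the set of live far pixels, $W'=\sum_Qw_{pq}$ and $T=\sum_Qw_{pq}(y_q-G_p)$.

For $q\in Q$, the variables $w_{pq}$ and $z_q$ are independent, and terms whose indices are more than $2\delta$ apart are independent. So $W'$ and $T$ have variance at most $CM\W_p$. Their means are within $M+1$ of $\W_p$ and $0$, respectively. Hence $W'\ge\W_p/2$ except with probability $CM/\W_p$. When this and $\mathcal E$ hold, $|\hat f_p-G_p|\le2(|T|+CM\sqrt L)/\W_p$. Square and take expectations.
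\end{proof}

Finally we record some geometry. For $p=(i,j)$, the contour seen from $p$ is the $1$-Lipschitz function
\[
g_p(\xi)=nh\big((i+\tfrac12+\xi)/n\big)-j-\tfrac12 .
\]
Put $a_p=g_p(0)$, and let $\bar g_p$ be $g_p$ truncated to $[-\delta,\delta]$. We have $x_{p+(k,l)}=1$ if $l\le g_p(k)-1$, and $x_{p+(k,l)}=0$ if $l\ge g_p(k)+1$. Therefore
\begin{equation}\label{eq:col}
\sum_{|k|\le\delta}\big(|\bar g_p(k)-\bar g_q(k)|-4\big)_+\le\Delta_{pq}^2\le\sum_{|k|\le\delta}\big(|\bar g_p(k)-\bar g_q(k)|+3\big).
\end{equation}
If $x_p\ne x_q$, then $a_p$ and $a_q$ are neither both $\ge1$ nor both $\le-1$. The Lipschitz property and \eqref{eq:col} then give
\begin{equation}\label{eq:dia}
x_p\ne x_q,\quad 10\le b\le\min\{\delta,\max(|a_p|,|a_q|)\}\quad\Longrightarrow\quad\Delta_{pq}^2\ge cb^2,
\end{equation}
with an absolute constant $c$.

\subsection{Proof of Theorem \ref{thm:up}}

We first bound the risk by a noise-free quantity, and then estimate that quantity. Averaging the reciprocal of the size of a cell is a device familiar from nonparametric regression \cite{GKKW}.

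Here $\tau=-(1/10+o(1))\sqrt L$. Let $S_0=\{p\in S:|a_p|\le\delta/2\}$, so that $|S_0|\le n(\delta+1)$. By \eqref{eq:dia}, we can fix $K\ge12$ so large that a live pair with $x_p\ne x_q$ has both pixels in $S_0$.

\begin{prop}\label{prop:or}
Partition $S$ into $n^{o(1)}$ cells such that $\Delta_{pq}\le\rho$ within each cell, where $1\le\rho^2=O(\delta)$. Let $n_p$ be the size of the cell of $p$. Then
\[
n^2R_n(f,\hat f)\le\sum_{p\in S_0}\min\Big\{2,\ \frac{Ce^{C\rho^2}}{n_p}\sum_{q\in S_0}(x_p-x_q)^2e^{-c\Delta_{pq}^2}\Big\}+n^{1-c}.
\]
\end{prop}

\begin{proof}
Let $\Xi_p=n_pF_{pp}/\W_p$. By \eqref{eq:tan}, $F_{pq}\ge F_{pp}e^{-|\D_{pq}|/(2\sigma^2)}$. Jensen's inequality over the cell of $p$ gives, for fixed $k\ge1$,
\begin{equation}\label{eq:Xi}
\E\,\Xi_p^k\le\frac1{n_p}\sum_{q\in{\rm cell}(p)}\E e^{k|\D_{pq}|/(2\sigma^2)}\le2e^{C_k\rho^2}=n^{o(1)}.
\end{equation}
By \eqref{eq:chaos}, $\|Z_p\|^2\le\sigma^2(N+2.3\sqrt{NL})$ except with probability $n^{-1.2}$. In that case $s(\|Z_p\|^2)\le2.41\sqrt L$. As $r\ge1.9\sigma^2N$, Lemma \ref{lem:F}(b) gives $F_{pp}\ge n^{-0.8}$. With \eqref{eq:Xi} for $k=50$, it follows that $\W_p\ge n_pn^{-0.85}$ except with probability $2n^{-1.2}$.

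On $\mathcal E$ we have $(\hat f_p-G_p)^2\le CL$, and $\mathcal E^c$ contributes negligibly by Cauchy--Schwarz. Since $\sum_p1/n_p$ is the number of cells, Lemma \ref{lem:avg} gives
\[
\sum_{p\in S}\E(\hat f_p-G_p)^2\le n^{0.85+o(1)} .
\]

Next, $(G_p-x_p)^2\le\sum_q(x_p-x_q)^2F_{pq}/\W_p\le1$. Pairs that are not live contribute $O(n^{0.8})$ in total, because $\W_p\ge F_{pp}\ge n^{-0.8}$ except with probability $n^{-1.2}$. So only $p,q\in S_0$ remain. The event
\[
\mathcal G=\big\{\big|\|Z_p\|^2-\sigma^2N\big|\le\sigma^2\sqrt{NL}/20\big\}
\]
fails with probability at most $n^{-c}$, which costs $|S_0|n^{-c}$ in total. On $\mathcal G$, Lemma \ref{lem:F}(a) places $\lambda(\|Z_p\|^2)$ between a constant $\lambda_1>0$ and $\lambda_2=1/(8\sigma^2)$. Thus $F_{pq}/F_{pp}\le e^{-\lambda_1\D_{pq}}+e^{-\lambda_2\D_{pq}}$. Moreover,
\[
\E e^{-2\lambda_i\D_{pq}}=e^{-2\lambda_i(1-4\sigma^2\lambda_i)\Delta_{pq}^2}\le e^{-\lambda_1\Delta_{pq}^2}.
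\]
Cauchy--Schwarz and \eqref{eq:Xi} give $\E(F_{pq}/\W_p;\mathcal G)\le Ce^{C\rho^2}e^{-\lambda_1\Delta_{pq}^2/2}/n_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:up}]
\emph{Case I: $\alpha=1$.} Group the pixels by the sequence $(\lfloor\bar g_p(k)\rfloor)_{|k|\le\delta}$. There are at most $(2\delta+1)3^{2\delta}$ cells, and \eqref{eq:col} allows $\rho^2=4(2\delta+1)$. By \eqref{eq:dia}, the pixels with $|a_p|\ge K'\sqrt\delta$ contribute at most $e^{C\delta}|S_0|e^{-cK'^2\delta}$ to the sum in Proposition \ref{prop:or}. This is at most $n$ for a large constant $K'$. The other pixels number $O(n\sqrt\delta)=O(nL^{1/4})$.

\emph{Case II: $\alpha>1$.} The derivative $h'$ is H\"older continuous uniformly over the class. (For $\alpha>2$, interpolate between the H\"older condition and $|h'|\le1$.) Hence, with $b_p=g_p'(0)$ and $\varepsilon=n^{-c}$,
\[
|g_p(\xi)-a_p-b_p\xi|\le\varepsilon\qquad(|\xi|\le\delta+1).
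\]
Put $\omega_{pq}=|a_p-a_q|+\delta|b_p-b_q|$. Then $|x_p-x_q|\le\omega_{pq}+2\varepsilon$. Each column of $X_p-X_q$ has $\ell^1$ norm at most $2\omega_{pq}+2\varepsilon$, so $\Delta_{pq}^2\le C\delta(\omega_{pq}+\varepsilon)^2$.

We claim that, conversely,
\begin{equation}\label{eq:conv}
\Delta_{pq}^2\ge c\delta\min\{1,(\omega_{pq}-16\varepsilon)_+^2\}\qquad(p,q\in S_0).
\end{equation}
Consider the columns $\delta/8\le|k|\le\delta/4$ on the side where $(b_p-b_q)k$ has the sign of $a_p-a_q$. There both contours stay inside the patch, so the entries of the column of $X_p-X_q$ have a sum $d$ with $|d|\ge\omega_{pq}/8-2\varepsilon$. A column of a patch has at most two entries outside $\{0,1\}$. The difference therefore has either an entry $\pm1$ or at most four nonzero entries. Its squared norm is at least $\min\{1,d^2/4\}$, which proves \eqref{eq:conv}.

The pixels with $|a_p|>2\delta+2$ are flat and form two cells. Group the others according to a square grid of side $c/\sqrt\delta$ in the coordinates $(a_p,\delta b_p)$. There are $O(\delta^3)$ cells, and we may take $\rho=1$. By \eqref{eq:conv}, the pairs with $\omega_{pq}\ge1$ contribute at most $C\delta^3|S_0|e^{-c\delta}=o(n/\delta)$.

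If $\omega_{pq}<1$ and $x_p\ne x_q$, then $|a_q|\le2$, and there are at most $5n$ such $q$. Fix one. The weights $1/n_p$ sum to $1$ over a cell, and $O(m)$ cells contain a pixel with $m-1\le\sqrt\delta\,\omega_{pq}<m$. So the sum over $p$ is at most
\[
C\sum_{m\ge1}m\cdot\frac{m^2}\delta\,e^{-cm^2}\le\frac C\delta .
\]
Thus $n^2R_n\le Cn/\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:low}: reduction of the parameters}

We may assume that the risk is at most $L/n$ on every admissible image, since otherwise there is nothing to prove. We show that this leaves only parameters for which $\hat f_p$ is close to $G_p$. The \emph{baseline} is the grid line at height $\lfloor n/2\rfloor/n$. The \emph{horizontal image} has this line as its contour.

We need two lower bounds on the variance. Both rest on an elementary fact. If $\psi$ is affine with slope at least $b>0$ on each of $m$ intervals covering $\mathbb R$, and $z\sim N(0,\sigma^2)$, then $\P(|\psi(z)-x|\le u)\le Cmu/b$ for all $x$ and $u>0$. Hence
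\begin{equation}\label{eq:aff}
\operatorname{Var}\psi(z)\ge cb^2/m^2 .
\end{equation}

\begin{lem}\label{lem:self}
Let $W_p^\circ$ be the number of pixels that are accepted when the term containing $z_p$, if there is one, is deleted from $\|Y_p-Y_q\|^2$. Then $\E(\hat f_p-x_p)^2\ge c\,\E(W_p^\circ)^{-4}$.
\end{lem}

\begin{proof}
Condition on all the noise except $z_p$. This fixes $W_p^\circ$. Only the pixels that it counts can be accepted, each for $z_p$ in an interval. So $\hat f_p$ is affine in $z_p$, with slope at least $1/W_p^\circ$, on each of at most $2W_p^\circ+1$ intervals. Apply \eqref{eq:aff}.
\end{proof}

\begin{lem}\label{lem:var}
If $\delta\le L^{200}$ and $\|Z_p\|_\infty\le L$, then $\E((\hat f_p-x_p)^2\mid Y_p)\ge L^{-C}/(1+\W_p)$.
\end{lem}

\begin{proof}
Work conditionally on $Y_p$, and let $T=\sum_qw_{pq}(y_q-x_p)$. Varying $z_p$ alone, \eqref{eq:aff} gives $\E T^2\ge cN^{-2}$.

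Split the far pixels of $S$ into their classes modulo $2\delta+1$. Let $\Lambda$ be the class of largest mass, and condition on the noise outside $\Lambda$. Each term of $T$ involves at most one $z_q$ with $q\in\Lambda$. So $T$ is a constant plus a sum of independent terms $\psi_q(z_q)$, $q\in\Lambda$. The weight $w_{pq}$ is now fixed, and $\psi_q$ has slope $w_{pq}$ and at most $2N$ jumps. By \eqref{eq:aff}, $\E T^2\ge cN^{-2}\sum_\Lambda F_{pq}$. The two bounds together give $\E T^2\ge cN^{-3}(1+\W_p)$.

Within each class the weights are independent. By Chernoff's bound, $W_p\le m:=M_0(6\W_p+L^2+1)$ except with probability $M_02^{-L^2}$. Since $\E T^4\le n^9$, the exceptional event contributes $o(N^{-3})$ to $\E T^2$. Therefore $\E(T/W_p)^2\ge cN^{-3}(1+\W_p)/m^2$.
\end{proof}

\begin{prop}\label{prop:red}
Suppose that the risk is at most $L/n$ on every image of the class with $1/4\le h\le3/4$ on $[0,1]$. Then $c_0\sqrt L\le\delta\le n/L^4$ for a constant $c_0>0$, and one of the following holds:
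\begin{enumerate}
\item[(I)] $\delta\le L^{200}$ and $nF(\sigma^2(N+2\sqrt N))\ge e^{c\sqrt L}$;
\item[(II)] $\delta>L^{200}$, $\tau\le L^{12}$ and $nF(\sigma^2N)\ge\delta L^{20}$;
\item[(III)] $\delta>L^{200}$ and $\tau>L^{12}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Case I: $\delta\le L^{200}$.} Use the horizontal image, and put $\mu_j=\sigma^2(N+j\sqrt N)$. The event $\|Z_p\|^2\ge\mu_3$ has probability at least $c$. By \eqref{eq:two} and Markov's inequality, $\W_p\le Cn^2F(\mu_3)$ with probability at least $c$. Lemma \ref{lem:var} and the hypothesis force
\begin{equation}\label{eq:mu3}
F(\mu_3)\ge L^{-C}/n .
\end{equation}

Suppose that $\delta<c_0\sqrt L$ with $c_0$ small, and let $p$ be flat with $x_p=0$. On the event $\|Z_p\|^2\le\sigma^2N$, \eqref{eq:tan} puts every $F_{pq}$ between $n^{-0.1}F(0)$ and $F(0)$. Then $G_p\ge n^{-0.1}/3$ and $\W_p\ge n^{0.8}$. Lemma \ref{lem:avg} shows that the risk is at least $cn^{-0.2}$, a contradiction. So $\delta\ge c_0\sqrt L$.

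If $F(\mu_2)\ge n^{-1/2}$, then (I) holds. Otherwise $\varphi(\mu_2)\ge c\sqrt{L/N}$. Indeed, this follows from Lemma \ref{lem:F}(b) if $r\ge\sigma^2N$, and $\varphi(\mu_2)\ge1/2$ if not. Lemma \ref{lem:F}(a) gives $F(\mu_2)\ge e^{c\sqrt L}F(\mu_3)$, and (I) follows from \eqref{eq:mu3}.

\emph{Case II: $\delta>L^{200}$ and $\tau\le L^{12}$.} Suppose that $F(\sigma^2N)<\delta L^{20}/n$. Choose a contour in the class that equals $1/2+c\xi^2$ for $\xi\in[-2,3]$, where $c$ is so small that $|h'|\le1/4$ and $1/4\le h\le3/4$. Let $p$ be one of the $\Omega(n\delta)$ pixels with $|a_p|\le\delta/4$. If $p$ and $q$ lie in columns $i$ and $i'$, then
\[
g_p(k)-g_q(k)=a_p-a_q+2c(i-i')k/n .
\]
By \eqref{eq:col}, a live $q$ satisfies $|a_p-a_q|+\delta|i-i'|/n\le CL^{12}$. So there are at most $CL^{24}n/\delta$ live pixels, and at most $C\delta L^{12}$ of them are near. By \eqref{eq:two}, on the event $\|Z_p\|^2\ge\sigma^2N$ the expected number of live far pixels counted by $W_p^\circ$ is at most $CL^{44}$.

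For the near pixels, we first note that whp
\begin{equation}\label{eq:norms}
\|Z_q\|^2\ge\sigma^2(N-L^{1/3}\sqrt N)\quad\text{for all near }q .
\end{equation}
To see this, apply \eqref{eq:chaos} at the $O(L^2)$ points of a grid of spacing $\lfloor\delta/L\rfloor$. The patch of any near $q$ differs from that of a grid point in $O(N/L)$ pixels. By \eqref{eq:chaos} again, their squared norms differ by $O(\sqrt N)$ except with probability $n^{-10}$.

Let $s=\min\{(-\tau)_+,4\sqrt L\}$. By Lemma \ref{lem:F}(b), $e^{-s^2/8}\le n^{o(1)}\delta/n$; for $s=4\sqrt L$ this is trivial. If $s>0$ and both $\mathcal E$ and \eqref{eq:norms} hold, a near $q\ne p$ can be counted by $W_p^\circ$ only if
\[
2\ip{Z_p}{Z_q}\ge\sigma^2\sqrt N(s-3L^{1/3}).
\]
The left side is $\sigma^2\xi^TA\xi$ with $\operatorname{tr}A=0$, $\|A\|_F^2=2N$ and $\|A\|_{\rm op}\le2$. By \eqref{eq:chaos}, the probability is at most $n^{o(1)}e^{-s^2/8}$, a bound that also holds for $s=0$. So, on these events, the expected number of near pixels $q\ne p$ that are counted is at most $n^{o(1)}\min\{\delta,n/\delta\}\,\delta/n$. This is $o(1)$ for $\delta\le n^{1/3}$ and $n^{o(1)}$ otherwise.

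Altogether, $W_p^\circ\le C\delta^{0.22}$ with probability at least $c$. By Lemma \ref{lem:self}, the risk is at least $c\delta^{0.12}/n\gg L/n$. Hence (II) holds, and it implies $\delta\le n/L^{20}$.

\emph{Case III: $\delta>L^{200}$ and $\tau>L^{12}$.} Suppose that $\delta>n/L^4$. Use the horizontal image. Let $k=\lfloor c\min\{\tau,\delta\}\rfloor$ with $c$ small, and let $p$ lie in the first $k/L$ rows above the edge. On $\mathcal E$, the first $k$ rows below the edge are accepted, so $\sum_q\E w_{pq}x_q\ge nk/2$.

We have $\E w_{pq}z_q=0$ unless $q\in p+B$. This expectation is also negligible unless $|\Delta_{pq}^2-Nt|\le C\delta\sqrt L$, since otherwise $w_{pq}$ is constant on $\mathcal E$. For non-flat $q$, the quantity $\Delta_{pq}^2$ is $2\delta+1$ times the vertical distance between $p$ and $q$, up to $O(1)$. The flat pixels of $p+B$ occupy at most $k/L+1$ rows. Thus $|\sum_q\E w_{pq}z_q|\le Cn(\sqrt L+k/L)$, and $\E(W_p\hat f_p)\ge cnk$.

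Either the live pixels occupy $O(k)$ rows, or $k\ge c\delta\ge cn/L^4$. In both cases $\E W_p^2\le C(nkL^4)^2$. By Cauchy--Schwarz, $\E\hat f_p^2\ge cL^{-8}$, whereas $x_p=0$. The risk is at least $ckL^{-9}/n\gg L/n$, a contradiction.
\end{proof}

From now on the conclusions of Proposition \ref{prop:red} are in force. Suppose that the contour is within one pixel of the baseline and that $|a_p|\le\delta/2$. Then \eqref{eq:col} shows that Lemma \ref{lem:avg} applies with
\begin{equation}\label{eq:M}
M=C\delta\min\{\delta,\tau_++\sqrt L\}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:low}: smooth edges}

We place the edge at three subpixel heights and show that NLM cannot be accurate at all three. Let $\eta=L^{-1/4}$. Add $\eta\psi/n$ to the baseline, where $\psi:\mathbb R\to[0,2]$ is a fixed smooth function of compact support that equals $j$ on an interval $I_j\subset(0,1)$, for $j=0,1,2$. This image belongs to the class.

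In the row just above the baseline, $\Omega(n)$ pixels over $I_j$ have value $j\eta$ and patch $X+jv$. Here $X$ vanishes on the central row, and $v$ equals $\eta$ on that row and $0$ elsewhere. Realize the three noisy patches as $X+jv+Z$ with the same $Z$. Write $\W^{(j)}$ and $G^{(j)}$ for the corresponding quantities, and put $\mu_{qj}=\|X+jv+Z-X_q\|^2$.

With probability at least $1/3$, all of the following hold:
\[
\|Z\|^2\le\sigma^2N,\qquad|\ip Zv|\le C\delta\eta^2,\qquad\min_{q,j}\mu_{qj}\ge cN,\qquad\min_j\W^{(j)}\ge cL^4M .
\]
The second bound uses $\delta\eta^2\ge c_0$. The third follows from $N\ge cL$, a union bound, and
\begin{equation}\label{eq:ball}
\P(\|u+Z\|^2\le\epsilon\sigma^2N)\le(e\epsilon)^{N/2}\qquad(u\in\mathbb R^N,\ \epsilon>0).
\end{equation}
For the fourth, in cases (I) and (II) the identical patches alone have mass at least $cnF(\sigma^2N)$. In case (III), the $c\min\{\tau,\delta\}$ closest rows have $F_{pq}\ge1/2$ whp. Compare these masses with \eqref{eq:M}.

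Work on this event. Discard the pixels with $\max_jF(\mu_{qj})<n^{-10}$, whose mass is at most $n^{-8}$. For every $q$,
\[
|\mu_{qj}-\mu_{q0}|\le C\delta\eta,\qquad \mu_{q1}=\tfrac12(\mu_{q0}+\mu_{q2})-2\delta\eta^2\ge\sqrt{\mu_{q0}\mu_{q2}}-2\delta\eta^2 .
\]
For the remaining pixels, Lemma \ref{lem:F}(c) gives $\lambda(\max_j\mu_{qj})\,\delta\eta^2\le C$. Also $(\sqrt{\mu_{q0}}-\sqrt{\mu_{q2}})^2\le C$. So Lemma \ref{lem:F}(d) gives $F(\mu_{q1})^2\le CF(\mu_{q0})F(\mu_{q2})$. Take square roots, multiply by $x_q$, sum, and apply Cauchy--Schwarz:
\begin{equation}\label{eq:three}
G^{(1)}\W^{(1)}\le C\big(G^{(0)}\W^{(0)}\,G^{(2)}\W^{(2)}\big)^{1/2}+n^{-8}.
\end{equation}

If $q$ lies above the baseline, then $\ip{X_q}v\le4\delta\eta^2$, so $|\mu_{qj}-\mu_{q0}|\le C\delta\eta^2$. For such pixels the three numbers $F(\mu_{qj})$ are within a constant factor of each other.

Now suppose that $|G^{(j)}-j\eta|\le\epsilon\eta$ for all three $j$. The pixels below the baseline have value $1$, so they carry at most a fraction $3\eta$ of each mass. The three $\W^{(j)}$ are therefore within a constant factor of each other. Then \eqref{eq:three} gives $(1-\epsilon)\eta\le C\sqrt\epsilon\,\eta+n^{-8}$, which is false for a small constant $\epsilon$.

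Hence, for some $j$, both $|G^{(j)}-j\eta|>\epsilon\eta$ and $\W^{(j)}\ge cL^4M$ hold with probability at least $1/9$. By Lemma \ref{lem:avg}, the corresponding $\Omega(n)$ pixels each have mean square error at least $c\eta^2$. The risk is at least $c/(n\sqrt L)$. \qed

\subsection{Proof of Theorem \ref{thm:low}: Lipschitz edges}

Let $\ell=\min\{C_*,1\}$. We measure lengths in pixels. The first three steps dispose of large patches and large thresholds, and the fourth contains the main construction.

\medskip\noindent\emph{Step 1: case (II) does not occur.}
Divide the columns into slots of width $2m$, where $m=\lceil L^{13}\rceil$. On each slot, independently with probability $1/2$, add to the baseline a triangle with slopes $\pm\ell$. Let $p$ be within $\delta/4$ of the baseline, and let $q$ be at least $4m$ columns away from $p$.

Reveal the slots in the direction from $q$ towards $p$. When a slot inside the patch of $p$ is revealed, the matching part of $X_q$ is already known. At least one of the two states of the slot adds $cm^2$ to $\Delta_{pq}^2$. By Azuma's inequality, $\Delta_{pq}^2\ge c\delta m$ except with probability $e^{-c\delta/m}\le n^{-10}$. So for some contour none of these pairs is live. By \eqref{eq:col}, only $O(m^2)$ other pixels are live for $p$. Lemma \ref{lem:self} bounds the risk below by $c\delta/(nm^8)\gg L/n$.

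\medskip\noindent\emph{Step 2: flat patches.}
Let $\kappa=\ell/20$, and put $\nu_j=\sigma^2N+(\frac12-j\kappa)N$ for $j=1,2$. Suppose first that
\begin{equation}\label{eq:star}
nF(\nu_2)\ge\delta L\,F(\sigma^2N).
\end{equation}
Take a sawtooth contour along the baseline, with slopes $\pm\ell$ and period $4\delta$. There are $\Omega(n\delta)$ pixels $p$ with $x_p=1$ that lie within $\kappa\delta$ of a peak in both coordinates. For these, $\sum_{u\in B}x_{p+u}\le(\frac12-3\kappa)N$. So whp $\|Y_p\|^2\le\nu_2$, and $Y_p$ is closer to the zero patch than to the all-one patch.

Each of the two flat regions has $(\frac12+o(1))n^2$ pixels. By \eqref{eq:star}, the one with value $0$ has mass at least $n\delta LF(\sigma^2N)/3$. On the event $\|Z_p\|^2\ge\sigma^2N$, the non-flat pixels have expected mass at most $Cn\delta F(\sigma^2N)$, by \eqref{eq:two}. Thus $G_p\le\frac12+o(1)$ with probability at least $c$. In both (I) and (III) we then have $\W_p\gg M_0L$. By Lemma \ref{lem:avg}, the risk is at least $c\delta/n\ge c\sqrt L/n$, as required.

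We may therefore assume that \eqref{eq:star} fails. Then $F(\nu_2)<L^{-3}$, so $s(\nu_2)>0$ by Lemma \ref{lem:F}(b). In particular $\tau\le C\delta$. Moreover,
\begin{equation}\label{eq:flat}
n^2F(\nu_1)\le n^{1-\kappa}F(\sigma^2N).
\end{equation}
In case (I) this holds because log-concavity gives $F(\nu_1)/F(\sigma^2N)\le(\delta L/n)^{1+2\kappa}$. In case (III), Lemma \ref{lem:F} gives $F(\nu_1)\le e^{-cN}$ and $F(\sigma^2N)\ge1/3$. If $\|X_p\|^2\ge(1-\kappa)N/2$, then whp $\|Y_p\|^2\ge\nu_1$, and \eqref{eq:flat} bounds the mass of the flat pixels with value $0$.

\medskip\noindent\emph{Step 3: $\tau\ge L^{1/4}$.}
Use the horizontal image, and let $p$ lie in the first $\epsilon\tau$ rows above the edge, with $\epsilon$ a small constant. The squared distance between two patches with independent noise has variance $O(N)$. By Chebyshev's inequality, the first $\epsilon\tau$ rows below the edge have mass at least $cn\tau$ whp. Likewise, a non-flat pixel at vertical distance $d\ge C\tau$ from $p$ has $\E F_{pq}\le C/d^2$.

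With \eqref{eq:flat}, the pixels with value $0$ have mass at most $Cn\tau$ with probability at least $1/2$. So $G_p\ge c$ and $\W_p\ge cn\tau$ with probability at least $c$. By \eqref{eq:M} and Lemma \ref{lem:avg}, the risk is at least $c\tau/n\ge cL^{1/4}/n$.

\medskip\noindent\emph{Step 4: case (I) with $\tau<L^{1/4}$.}
We make the left half of the contour slightly rough, so that its patches match one another poorly. The best matches will lie in the right half, and will have a bump at their center.

Since $F(\sigma^2N)\ge1/n$ and $N\ge cL$, \eqref{eq:ball} gives $r\ge cN$. By Lemma \ref{lem:F}(a), there is a constant $\beta\in(0,1/2]$ such that
\begin{equation}\label{eq:beta}
2\sigma^2\lambda(\mu)\le1-\beta\qquad(\mu\le2\sigma^2N).
\end{equation}

\emph{The contour.} Put $\theta=\beta^2/1024$. Divide the left half into slots of width $2m$. On each slot, independently with probability $\theta$, lower the baseline by a triangular \emph{dent} of depth $d\le\ell m$. Let $v_1$ be the $\ell^1$ norm and $v_2$ the squared $\ell^2$ norm of the resulting change in the pixel values. Put
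\[
J=\delta/m,\qquad U=\theta Jv_2,\qquad A=\beta U/192,\qquad\lambda_*=\min\Big\{\frac{1-\beta}{2\sigma^2},\frac1{2v_1}\Big\}.
\]
On the right half, add triangular \emph{bumps} with slopes $\pm\ell$ and half-width $a=\lceil\sqrt{A/\ell}\rceil$. Their peaks lie on vertical grid lines and are $\delta+a$ apart. We choose $m$ and $d$ as follows.
\begin{enumerate}
\item[(i)] If $\tau<-L^{1/10}$, take $m=1$ and $d=\min\{\ell,\sigma^2\}$. Then $U\le\sigma^2\sqrt N$ and $\lambda_*=(1-\beta)/(2\sigma^2)$.
\item[(ii)] Otherwise take $d=\ell m$, so that $U=(1+o(1))\theta\ell\delta m$. Choose $m\asymp\tau_++L^{1/10}$ such that $U+1.05A=(1+o(1))V$, where $V=\sigma^2\sqrt N(\tau_++L^{1/10})$.
\end{enumerate}
In both cases,
\[
A\ge c\delta,\qquad cL^{1/4}\le a=o(\delta),\qquad J\ge cL^{1/4},\qquad\lambda_*A\ge cL^{1/4}.
\]

Let $p$ lie in the first $n/4$ columns, at height between $\ell a/8$ and $\ell a/4$ above the baseline. There are $\Omega(nL^{1/4})$ such pixels, and they have $x_p=0$. We show that $G_p=1-o(1)$ with probability at least $c$, the probability being over both the dents and the noise.

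Let $X$ be the patch of $p$ in the horizontal image. Write $Z=Z_p$, $X_p=X-\xi$ and $e_q=X_q-X$. Then $\|Y_p-X_q\|^2=\mu_*+D_q$, where
\[
\mu_*=\|Z-\xi\|^2,\qquad D_q=\|e_q\|^2+2\ip\xi{e_q}-2\ip Z{e_q}.
\]
Whp $\mu_*=\|Z\|^2+(1+o(1))U$, and at most $3\theta\delta$ columns of the patch of $p$ are dented.

\emph{Competitors on the right.} Consider the non-flat $q$ whose patches lie in the right half. They give $O(\delta^2)$ distinct vectors $e_q$, so whp $|\ip Z{e_q}|\le\|e_q\|\log L$ for all of them. Let $q$ be $k$ rows above $p$, with $k$ of either sign. Let $\Gamma_q$ be the area of the bumps within the $2\delta+1$ columns of its patch.

Two periods contain bump area $2\ell a^2$. The patch covers all of them except for $2a-1$ consecutive columns, which are centered exactly one period away from $q$. Hence $\Gamma_q\ge\ell a^2-O(a)$, with equality up to $O(a)$ when $q$ is in a column next to a peak. If $q$ is at least $a/2$ columns from every peak, then $\Gamma_q\ge\frac98\ell a^2-O(a)$.

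Each of the $2\delta-O(a)$ columns without a bump contributes at least $|k|/2$ to $\|e_q\|^2$, apart from the omitted center. A column where the bump has height $\gamma$ contributes at least $\gamma-|k|-4$. So
\[
\|e_q\|^2\ge\Gamma_q-Ca+0.9\,\delta|k| .
\]
Below the baseline, $e_q$ is nonzero in at most $|k|$ rows, so $\ip\xi{e_q}\ge-3\theta\delta|k|$. Therefore
\[
D_q\ge(1-o(1))\Gamma_q+\delta|k|/2 .
\]
If $x_q<1$, then either $q$ is at least $a/2$ columns from every peak, or $k\ge\ell a/4-1$. In both cases $D_q\ge1.1A$.

On the other hand, $\Omega(n/\delta)$ pixels lie in the row of $p$ and next to a peak. We call them \emph{decoys}. They have $x_q=1$, $\ip\xi{e_q}=0$ and $\|e_q\|^2\le\ell a^2+O(a)$. Hence $D_q\le1.01A$.

\emph{Competitors on the left.} Let the patch of $q$ lie in the left half and share no slot with that of $p$. We claim that
\begin{equation}\label{eq:ann}
\E e^{-\lambda_*D_q}\le e^{-3\lambda_*A}.
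\end{equation}
The vectors $Z$, $\xi$ and $e_q$ are independent. Averaging over $Z$ gives at most $\exp(-\lambda_*\beta\|e_q\|^2+2\lambda_*\ip\xi{|e_q|})$.

Next average over $\xi$. Each slot contributes at most $2\lambda_*v_1\le1$ to the last term, and $1-\theta+\theta e^u\le e^{2\theta u}$ for $0\le u\le1$. At most $2J$ slots meet the patch. By Cauchy--Schwarz, the average is at most
\[
\exp\big(-\lambda_*\beta\|e_q\|^2+4\lambda_*\sqrt{2\theta U}\,\|e_q\|\big)\le\exp\big(-\tfrac12\lambda_*\beta\|e_q\|^2+\lambda_*\beta U/64\big).
\]

Finally average over $e_q$. Suppose that $q$ is within $\delta/2$ rows of $p$. Then its patch fully contains at least $J/2$ slots. By the triangle inequality, one of the two states of such a slot contributes at least $v_2/4$ to $\|e_q\|^2$, and that state has probability at least $\theta$. Thus
\[
\E e^{-\lambda_*\beta\|e_q\|^2/2}\le\big(1-\theta+\theta e^{-\lambda_*\beta v_2/8}\big)^{J/2}\le e^{-\lambda_*\beta U/32}.
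\]
For the other $q$ the final bound still holds, because $\|e_q\|^2\ge cN\ge U$. Since $\beta U/64=3A$, this proves \eqref{eq:ann}.

\emph{Comparison of the masses.} In case (i), restrict to the event $\sigma^2(N-\sqrt N)\le\|Z\|^2\le\sigma^2N$, which has probability at least $c$, and set $\bar\mu=\mu_*+1.05A$. In case (ii), set $\bar\mu=\sigma^2N+V$. Outside an event of probability $o(1)$, we then have
\[
1.02A\le\bar\mu-\mu_*\le1.08A,\qquad\lambda(\bar\mu)\ge cL^{1/10}/\delta,
\]
the latter because $s(\bar\mu)\ge L^{1/10}-1$. In case (i), $\bar\mu\le\sigma^2(N+2\sqrt N)$. In case (ii), $s(\bar\mu)\le2L^{1/10}$, so $F(\bar\mu)\ge e^{-CL^{1/5}}$ by Lemma \ref{lem:F}(b). Using (I) and Lemma \ref{lem:F}(c) in case (i), we obtain in both cases
\begin{equation}\label{eq:fed}
nF(\bar\mu)\ge e^{c\sqrt L},\qquad F(\sigma^2N)\le e^{C\sqrt L}F(\bar\mu).
\end{equation}
The decoys have mass at least $cnF(\bar\mu)/\delta$. Since $\delta\le L^{200}$, each of the following four groups has mass negligible in comparison.
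\begin{enumerate}
\item The flat pixels with value $0$. This follows from \eqref{eq:flat} and \eqref{eq:fed}.
\item The $O(\delta^2)$ non-flat pixels whose patches meet both halves or share a slot with that of $p$. This follows from \eqref{eq:fed}.
\item The $O(n\delta)$ non-flat pixels with $D_q\ge1.1A$. By \eqref{eq:tan}, each has $F_{pq}\le F(\bar\mu)e^{-cL^{1/10}}$.
\item The remaining non-flat pixels on the left. These have $D_q<1.1A$, so
\[
F_{pq}\le e^{CL^{1/5}}F(\bar\mu)\,e^{\lambda_*(1.1A-D_q)}.
\]
In case (i) this follows from \eqref{eq:tan} and \eqref{eq:beta}, and in case (ii) from $F_{pq}\le1$. By \eqref{eq:ann}, the last factor has expectation at most $e^{-cL^{1/4}}$. By Markov's inequality, the mass of the group is whp at most $nF(\bar\mu)e^{-cL^{1/4}}$.
\end{enumerate}
These groups contain every $q$ with $x_q<1$. So, with probability at least $c$, we have $G_p=1-o(1)$ and $\W_p\ge e^{c\sqrt L}$. Lemma \ref{lem:avg} gives $\E(\hat f_p-x_p)^2\ge c$ on average over the dents. Summing over $p$, we find that some choice of dents has risk at least $cL^{1/4}/n$. This completes the proof of Theorem \ref{thm:low}. \qed

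\section{Discussion}

The rate of optimally tuned NLM on the Horizon class is now known for every $\alpha\ge1$. For $\alpha>1$ it improves on the $n^{-1}$ rate of wavelet thresholding by a factor $\sqrt{\log n}$. It does not improve further as $\alpha$ grows, so the polynomial gap to the minimax rate found in \cite{MNB} persists for all parameters. For $\alpha=1$, where the earlier bounds were compatible with minimax optimality, NLM loses exactly a factor $\log^{1/4}n$.

The optimal tuning in Theorem \ref{thm:up} rejects almost all copies of the reference patch, including those that are identical to it before noise is added. The few patches that it accepts are concentrated on close matches. Our results are for hard-threshold weights and a search over the whole image, with the boundary convention of Section 2. We have not determined the exact rates for tapered weights or for restricted search windows.

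\begin{thebibliography}{99}
\bibitem{BCM} A. Buades, B. Coll, J.-M. Morel, A review of image denoising algorithms, with a new one, Multiscale Model. Simul. 4 (2005) 490--530.
\bibitem{MNB} A. Maleki, M. Narayan, R. G. Baraniuk, Suboptimality of nonlocal means for images with sharp edges, Appl. Comput. Harmon. Anal. 33 (2012) 370--387; arXiv:1111.5867.
\bibitem{KT} A. P. Korostelev, A. B. Tsybakov, Minimax Theory of Image Reconstruction, Springer, 1993.
\bibitem{Don} D. L. Donoho, Wedgelets: nearly minimax estimation of edges, Ann. Statist. 27 (1999) 859--897.
\bibitem{ASW} E. Arias-Castro, J. Salmon, R. Willett, Oracle inequalities and minimax rates for non-local means and related adaptive kernel-based methods, SIAM J. Imaging Sci. 5 (2012); arXiv:1112.4434.
\bibitem{ANLM} A. Maleki, M. Narayan, R. G. Baraniuk, Anisotropic nonlocal means denoising, Appl. Comput. Harmon. Anal. 35 (2013); arXiv:1112.0311.
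\bibitem{FR} H. Finner, M. Roters, Log-concavity and inequalities for chi-square, F and beta distributions with applications in multiple comparisons, Statist. Sinica 7 (1997) 771--787.
\bibitem{Joh} N. L. Johnson, On an extension of the connexion between Poisson and $\chi^2$ distributions, Biometrika 46 (1959) 352--363.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, Concentration Inequalities, Oxford University Press, 2013.
\bibitem{GKKW} L. Gy\"orfi, M. Kohler, A. Krzy\.zak, H. Walk, A Distribution-Free Theory of Nonparametric Regression, Springer, 2002.
\end{thebibliography}
\end{document}
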